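\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\def\Z{{\mathbb{Z}}}
\def\R{{\mathbb{R}}}
\def\A{{\mathcal{A}}}
\def\B{{\mathcal{B}}}
\def\T{{\mathcal{T}}}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Black and white chambers of hyperplane arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The chambers of a real hyperplane arrangement can be colored black and white so that adjacent chambers have different colors. Fejes T\'oth and Arnold asked how unequal the two color classes can be for lines in the plane. We give an asymptotically exact answer for arrangements in general position in every dimension. In even dimension $d$, the ratio of the two classes is less than $(d+2)/d$, this constant is best possible, and the largest difference for $n$ hyperplanes in $\R^d$ is $n^d/(d+1)!+O(n^{d-1})$. Odd dimensions reduce to even ones. The upper bound comes from the hard Lefschetz theorem for the chambers, and the matching examples from trigonometric polynomials.

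We also show that the largest difference for $n$ arbitrary planes in $\R^3$ is $n^3/24+O(n^2)$, and that the two classes have the same size for every free arrangement.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the two-coloring of a real hyperplane arrangement and the face numbers of convex polytopes. Let $\A$ be an arrangement defined by linear or affine functions $\alpha_1,\dots,\alpha_n$. Call a chamber \textbf{black} or \textbf{white} according to whether $\alpha_1\cdots\alpha_n$ is positive or negative on it. If there are $b$ black and $w$ white chambers, we put
\[
c(\A):=b+w,\qquad \delta(\A):=b-w .
\]
The number $|\delta(\A)|$ is known as the \textbf{odd-even invariant}. For hyperplanes in general position, $c(\A)$ depends only on $n$ and the dimension, while $\delta(\A)$ varies. The problem is to find how large it can be. Fejes T\'oth \cite{FT} asked for the largest ratio $b/w$ for lines in the plane, and Arnold \cite[Problem 1983-4]{Ar} asked for the largest difference. In arbitrary dimension, bounds for the invariant were studied by Kemper and Lawrence \cite{KL}, because it obstructs Hamiltonian cycles and perfect matchings in the graph of chambers.

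The plane serves as the model for what follows. Take great circles on $S^2$ with no common point. Every chamber has at least three sides, and every edge borders one chamber of each color. Together with Euler's formula, this gives
\begin{equation}\label{eq:plane}
|\delta(\A)|\le \frac{c(\A)-8}{3},
\end{equation}
so that $b/w<2$ (see \cite{SW,Gr}, and \cite{PW} for related inequalities). The arrangements of F\"uredi and Pal\'asti \cite{FP}, in which almost all chambers of one color are triangles, show that the constant $2$ cannot be lowered.

In dimension $d$, the same count of facets only bounds the ratio by $d$. To our knowledge, the correct constant has not been known for any even $d\ge 4$. We show that it decreases to $1$ as $d$ grows. An arrangement of $n\ge d+1$ linear forms on $\R^{d+1}$ is said to be \textbf{simple of dimension $d$} if any $d+1$ of the forms are linearly independent. For such an arrangement, $\delta(\A)=0$ unless both $d$ and $n$ are even (Corollary~\ref{cor:odd}). In the remaining case we have the following bound.

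\begin{theorem}\label{thm:upper}
Let $\A$ be a simple arrangement of even dimension $d\ge 2$. Then
\[
|\delta(\A)|\le \frac{c(\A)-2^{d+1}}{d+1}.
\]
In particular, both $b/w$ and $w/b$ are less than $(d+2)/d$.
\end{theorem}

The next theorem says that this bound is asymptotically attained. Let $D_d(n)$ be the maximum of $|\delta(\A)|$ over the simple arrangements of $n$ hyperplanes of dimension $d$.

\begin{theorem}\label{thm:max}
Let $d\ge2$ and $n\ge d+2$ be even. Then
\[
\frac{2}{d+1}\binom{n-1}{d}\ \le\ D_d(n)\ \le\ \frac{2}{d+1}\left(\sum_{i=0}^d\binom{n-1}{i}-2^d\right).
\]
If $n>2d$, the two sides differ by a factor of at most $(n-d)/(n-2d)$. The constant $(d+2)/d$ in Theorem~\ref{thm:upper} is best possible for every even $d$.
\end{theorem}

Thus $D_d(n)$ is determined asymptotically whenever $d=o(n)$. We record two consequences. The first answers Arnold's question, asymptotically and in every dimension, for affine hyperplanes in general position. Here \textbf{general position} in $\R^d$ means that any $d$ of the hyperplanes meet in exactly one point and no $d+1$ of them meet.

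\begin{cor}\label{cor:affine}
Fix $d\ge 2$. The maximum of $|b-w|$ over the arrangements of $n\ge d+1$ affine hyperplanes in general position in $\R^d$ is
\[
\begin{cases}
n^d/(d+1)!+O(n^{d-1}) & \text{if $d$ is even},\\
n^{d-1}/d!+O(n^{d-2}) & \text{if $d$ is odd and $n$ is even},\\
0 & \text{if $d$ and $n$ are odd}.
\end{cases}
\]
\end{cor}

The second concerns the \textbf{tope graph}, whose vertices are the chambers and whose edges join chambers with a common facet.

\begin{cor}\label{cor:graph}
Let $d\ge2$ and $n>2d$ be even. There is a simple arrangement $\A$ of $n$ hyperplanes of dimension $d$ such that every matching and every cycle in its tope graph misses at least
\[
\frac{n-2d}{n-d}\cdot\frac{c(\A)}{d+1}
\]
vertices.
\end{cor}

The idea of the proof of Theorem~\ref{thm:upper} is as follows. Write $d=2m$. Each chamber is a simple polytope, and its $h$-polynomial is the Hilbert series of a Poincar\'e duality algebra with the hard Lefschetz property. If we add these polynomials with signs given by the colors, all proper faces cancel and $\delta(\A)(t-1)^d$ remains. Hence $\binom{d+1}{m}|\delta(\A)|$ is at most the total dimension of the primitive parts in the middle degree. That total is smaller than it would be if every chamber were a cube. For $d=2$, the Lefschetz inequality says that a polygon has at least three sides.

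We then turn to arrangements that are not in general position. In odd dimension, multiple points change the order of magnitude of the answer. We determine it for planes in space.

\begin{theorem}\label{thm:three}
An essential arrangement $\A$ of $n$ distinct linear hyperplanes in $\R^4$ satisfies $|\delta(\A)|\le\frac12\binom n3$. For every even $n\ge 6$, there is one with $|\delta(\A)|\ge\frac12\binom{n-1}{3}$. The maximum of $|b-w|$ over all arrangements of $n$ distinct affine planes in $\R^3$ is $n^3/24+O(n^2)$.
\end{theorem}

For $d\ge4$ we do not determine the maximum over arrangements that are not in general position. Proposition~\ref{prop:lower} gives a lower bound for it in every dimension.

Our last theorem describes a large class at the opposite extreme.

\begin{theorem}\label{thm:free}
Every nonempty free real arrangement has equally many black and white chambers.
\end{theorem}

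For supersolvable arrangements \cite{BEZ} and ideal subarrangements of Weyl arrangements \cite{AHMMS}, this follows by putting $q=-1$ in a product formula for the generating function of the distance from a suitable chamber. That formula fails for some free arrangements (see \cite{MR}). Our proof uses a deformation of the polynomials $\theta(Q)$ considered in \cite{AHMMS}, where $\theta$ is a logarithmic derivation and $Q$ is a quadratic form.

The paper is arranged as follows. Section 2 fixes notation and states the results that we quote. In \S 3 we compute the signed and unsigned sums of the $h$-polynomials of the chambers, and in \S 4 we deduce Theorem~\ref{thm:upper}. The extremal examples are constructed in \S 5. Theorem~\ref{thm:max} and its corollaries are proved in \S 6. Sections 7 and 8 contain the proofs of Theorems~\ref{thm:three} and~\ref{thm:free}.

\section{Preliminaries}

We recall here what is needed about arrangements, simple polytopes, and logarithmic derivations.

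\subsection{Hyperplane arrangements}\label{subsect:HA}

General references are \cite{BLSWZ,OT}. An \textbf{arrangement of dimension $d\ge0$} is a list $\A=(\alpha_1,\dots,\alpha_n)$ of nonzero linear forms on a real vector space $V$ of dimension $d+1$. Proportional forms are allowed unless we say that the hyperplanes $\ker\alpha_i$ are distinct. The arrangement is \textbf{essential} if the forms span $V^*$.

A \textbf{face} of $\A$ is a nonempty subset of the unit sphere $S^d\subset V$ obtained by prescribing the sign $+$, $-$ or $0$ of every $\alpha_i$. It is a \textbf{chamber} if none of the signs is $0$. Let $C(\A)$ be the set of chambers and $\sigma(C)$ the sign of $\alpha_1\cdots\alpha_n$ on $C$, so that
\[
\delta(\A)=\sum_{C\in C(\A)}\sigma(C).
\]
We write $F\le C$ if the face $F$ lies in the closure of $C$, and we put
\[
\delta_F:=\sum_{C\ge F}\sigma(C).
\]
Up to sign, $\delta_F$ is the invariant $\delta$ of the subarrangement of the forms vanishing on $F$.

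If $\A$ is essential, the closure of a chamber $C$ is the radial projection of a convex $d$-polytope, which we also denote by $C$. Its nonempty faces correspond to the faces $F\le C$ of $\A$. We denote by $f_k(\A)$ the number of $k$-dimensional faces of $\A$.

If $\A$ is simple, then exactly $d-k$ of the forms vanish on a $k$-dimensional face $F$, and they are linearly independent. The chambers $C\ge F$ are obtained by giving arbitrary signs to these forms. Hence every chamber is a simple polytope, and
\begin{equation}\label{eq:local}
\#\{C\mid C\ge F\}=2^{d-k},\qquad \delta_F=0\quad\text{if } k<d .
\end{equation}
The number of chambers of a simple arrangement is given by Schl\"afli's formula
\begin{equation}\label{eq:Schlafli}
c(\A)=2\sum_{i=0}^d\binom{n-1}{i}.
\end{equation}

\subsection{Simple polytopes}

The \textbf{$h$-polynomial} of a simple $d$-polytope $P$ is
\[
h(P,t)=\sum_{j=0}^d h_j(P)t^j:=\sum_{F}(t-1)^{\dim F},
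\]
where $F$ runs over the nonempty faces of $P$, including $P$ itself. Let $g_j(P)$ be the coefficient of $t^j$ in $(1-t)h(P,t)$. We have $g_0(P)=h_0(P)=1$, and a simplex has $h(P,t)=1+t+\cdots+t^d$.

\begin{theorem}[\cite{St}, see also {\cite[Chapter 8]{Zi}}]\label{thm:GLBT}
Let $P$ be a simple $d$-polytope.
\begin{enumerate}
\item $h_j(P)=h_{d-j}(P)$ for $0\le j\le d$.
\item $g_j(P)\ge0$ for $0\le j\le d/2$.
\end{enumerate}
\end{theorem}

Part (1) is the Dehn--Sommerville relations. Part (2) is the generalized lower bound theorem, which Stanley derived from the hard Lefschetz theorem for toric varieties.

The $d$-cube has $h$-polynomial $(1+t)^d$. We denote its $g$-numbers by
\[
\gamma_{d,j}:=\binom dj-\binom d{j-1}.
\]
They are nonnegative for $0\le j\le (d+1)/2$, and they satisfy
\begin{equation}\label{eq:gamma}
\gamma_{d,j}=\gamma_{d-1,j}+\gamma_{d-1,j-1},\qquad \gamma_{2m,m}=\frac1{2m+1}\binom{2m+1}{m}.
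\end{equation}

\subsection{Logarithmic derivations}\label{subsect:LD}

This subsection is used only in \S 8. Let $R=\R[x_1,\dots,x_\ell]$, and let $\A=(\alpha_1,\dots,\alpha_n)$ define $n\ge1$ distinct hyperplanes in $\R^\ell$. Put
\[
D(\A):=\{\theta\in\operatorname{Der}R\mid \theta(\alpha_i)\in R\alpha_i\text{ for all }i\}.
\]
The arrangement is \textbf{free} if $D(\A)$ is a free $R$-module.

\begin{theorem}[{\cite[Theorem 4.19 and Proposition 4.27]{OT}}]\label{thm:Saito}
If $\A$ is free, then $D(\A)$ has a basis $\theta_1,\dots,\theta_\ell$ with $\theta_1=\sum_j x_j\,\partial/\partial x_j$. For any basis, $\det(\theta_i(x_j))$ is a nonzero constant multiple of $\alpha_1\cdots\alpha_n$.
\end{theorem}

\section{The $h$-polynomials of the chambers}

Throughout this section, $\A$ is a simple arrangement of $n$ hyperplanes of dimension $d$. We add up the $h$-polynomials of its chambers, first with signs and then without.

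\subsection{The signed sum}

\begin{prop}\label{prop:signed}
$\displaystyle\sum_{C\in C(\A)}\sigma(C)\,h(C,t)=\delta(\A)\,(t-1)^d$.
\end{prop}

\begin{proof}
After exchanging the order of summation, the left hand side becomes $\sum_F\delta_F\,(t-1)^{\dim F}$, where $F$ runs over all faces of $\A$. By \eqref{eq:local} only the chambers contribute, and $\delta_C=\sigma(C)$ for a chamber $C$.
\end{proof}

This recovers the following elementary fact.

\begin{cor}\label{cor:odd}
If $d$ or $n$ is odd, then $\delta(\A)=0$.
\end{cor}

\begin{proof}
If $n$ is odd, the antipodal map exchanges the colors. If $d$ is odd, the constant terms in Proposition~\ref{prop:signed} give $\delta(\A)=-\delta(\A)$.
\end{proof}

\subsection{The unsigned sum}

We set
\[
H(\A,t):=\sum_{C\in C(\A)}h(C,t),\qquad G_j(\A):=\sum_{C\in C(\A)}g_j(C).
\]
Then $G_0(\A)=c(\A)$, and \eqref{eq:local} gives
\begin{equation}\label{eq:H}
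H(\A,t)=\sum_{k=0}^d 2^{d-k}f_k(\A)\,(t-1)^k .
\end{equation}

Suppose that $d\ge1$ and $n\ge d+2$. Let $\A'=(\alpha_1,\dots,\alpha_{n-1})$, and let $\A''$ consist of the restrictions of these forms to $\ker\alpha_n$. Both arrangements are simple, of dimensions $d$ and $d-1$ respectively.

\begin{lemma}\label{lem:rec}
$H(\A,t)=H(\A',t)+(1+t)H(\A'',t)$. Consequently $c(\A)=c(\A')+c(\A'')$, and
\[
G_j(\A)=G_j(\A')+G_j(\A'')+G_{j-1}(\A'')\qquad\text{for } j\ge1 .
\]
\end{lemma}

\begin{proof}
Since $\A$ is simple, no face of $\A'$ is contained in $\ker\alpha_n$. A $k$-dimensional face of $\A'$ which misses $\ker\alpha_n$ is a face of $\A$. One which meets $\ker\alpha_n$ splits into two $k$-dimensional faces of $\A$ and one $(k-1)$-dimensional face of $\A''$. Every face of $\A''$ arises exactly once in this way. Therefore
\[
f_k(\A)=f_k(\A')+f_{k-1}(\A'')+f_k(\A''),
\]
where $f_{-1}(\A'')=f_d(\A'')=0$. In \eqref{eq:H}, the last two terms contribute $(t-1)H(\A'',t)$ and $2H(\A'',t)$. This proves the first identity. The others follow by multiplying it by $1-t$ and comparing coefficients.
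\end{proof}

The average face numbers of the chambers of an arrangement are at most those of a cube (see \cite{FTT}). We need the corresponding statement for the $g$-numbers.

\begin{prop}\label{prop:average}
For $0\le j\le (d+1)/2$ we have $G_j(\A)\le\gamma_{d,j}\,c(\A)$. If moreover $j\ge1$, then
\begin{equation}\label{eq:average}
G_j(\A)\le\gamma_{d,j}\,\bigl(c(\A)-2^{d+1}\bigr).
\end{equation}
\end{prop}

\begin{proof}
For $j=0$ the first inequality is an equality. For $j=(d+1)/2$, both $G_j(\A)$ and $\gamma_{d,j}$ vanish by Theorem~\ref{thm:GLBT} (1). Since $\gamma_{d,j}\ge0$, it remains to prove \eqref{eq:average} for $1\le j\le d/2$.

We use induction on $n$, for all $d$ at once. If $n=d+1$, there are $2^{d+1}$ chambers and all of them are simplices, so both sides of \eqref{eq:average} vanish. Let $n\ge d+2$. The first inequality applies to $\A''$ with the indices $j$ and $j-1$, because $j\le((d-1)+1)/2$. By Lemma~\ref{lem:rec} and \eqref{eq:gamma},
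\begin{align*}
G_j(\A)&\le\gamma_{d,j}\bigl(c(\A')-2^{d+1}\bigr)+(\gamma_{d-1,j}+\gamma_{d-1,j-1})\,c(\A'')\\
&=\gamma_{d,j}\bigl(c(\A)-2^{d+1}\bigr).\qedhere
\end{align*}
\end{proof}

\section{Proof of Theorem~\ref{thm:upper}}

We prove a slightly more precise statement.

\begin{theorem}\label{thm:precise}
Let $\A$ be a simple arrangement of dimension $d=2m\ge2$. Then
\[
|\delta(\A)|\ \le\ \binom{d+1}{m}^{-1}G_m(\A)\ \le\ \frac{c(\A)-2^{d+1}}{d+1}.
\]
The first inequality is an equality if and only if $g_m$ vanishes on all black chambers or on all white chambers.
\end{theorem}

\begin{proof}
Multiply the identity in Proposition~\ref{prop:signed} by $1-t$. As $d$ is even, the right hand side becomes $\delta(\A)(1-t)^{d+1}$. The coefficients of $t^m$ give
\begin{equation}\label{eq:key}
\sum_{C\text{ black}}g_m(C)-\sum_{C\text{ white}}g_m(C)=(-1)^m\binom{d+1}{m}\,\delta(\A).
\end{equation}
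Every $g_m(C)$ is nonnegative by Theorem~\ref{thm:GLBT} (2), and the two sums on the left add up to $G_m(\A)$. This proves the first inequality and the condition for equality. The second inequality is \eqref{eq:average} for $j=m$, combined with the second identity in \eqref{eq:gamma}.
\end{proof}

The inequality $(d+1)(b-w)\le b+w-2^{d+1}$ can be written as $db\le(d+2)w-2^{d+1}$, and the same holds with $b$ and $w$ exchanged. This completes the proof of Theorem~\ref{thm:upper}.

\begin{example}
For $d=2$, the number $g_1(C)$ is the number of sides of $C$ minus $3$. For $d=4$, a chamber with $p$ vertices and $q$ facets has $g_2(C)=p-3q+10$. In this case \eqref{eq:key} reads $\sum_C\sigma(C)g_2(C)=10\,\delta(\A)$, and the conclusion is $2b\le 3w-16$.
\end{example}

\begin{rem}
(1) By the theorem of Murai and Nevo \cite{MN}, $g_m(C)=0$ holds exactly when the simplicial polytope dual to $C$ is $(m-1)$-stacked. These chambers take the place of the triangles in the planar problem.

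(2) Apart from Theorem~\ref{thm:GLBT}, the proof uses only the incidences between faces. Since Theorem~\ref{thm:GLBT} extends to duals of simplicial spheres \cite{Ad,PP}, the same proof gives Theorem~\ref{thm:precise} for uniform oriented matroids of rank $d+1$. We do not use this below.
\end{rem}

\section{Trigonometric arrangements}

In this section $d\ge2$ is arbitrary, $m=\lfloor d/2\rfloor$, and $n\ge d+2$ is even. We construct $n$ arrangements whose chambers can be listed explicitly. They come from cosets of a finite group on a rational curve with an isolated node. In the plane this is the device of F\"uredi and Pal\'asti \cite{FP}. In higher dimensions such cosets appear in the work of Lin and Swanepoel \cite{LS} on ordinary hyperplanes.

\subsection{The construction}

Put $s(x):=\sin(\pi x/n)$. Let $T_k$ be the space of functions on $\R$ which are homogeneous polynomials of degree $k$ in $\cos(\pi x/n)$ and $\sin(\pi x/n)$. It has dimension $k+1$, it contains $T_{k-2}$, and its elements satisfy $p(x+n)=(-1)^kp(x)$. Factoring a binary form shows the following.
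\begin{enumerate}
\item[(T)] A nonzero $p\in T_k$ has at most $k$ zeros in $\R/n\Z$. If it has $k$ distinct zeros $x_1,\dots,x_k$, then it is a constant multiple of $\prod_i s(x-x_i)$.
\end{enumerate}

\begin{define}
For $a\in\Z$, let
\[
V_a:=T_{d-1}+\R\, s(x-a)s(x)^d\subset T_{d+1}.
\]
We denote by $\T_a$ the arrangement in $V_a$ given by the $n$ forms
\[
\alpha_k(p):=p\bigl(k+\tfrac12\bigr)\qquad(0\le k\le n-1).
\]
\end{define}

\begin{lemma}\label{lem:sum}
The space $V_a$ has dimension $d+1$. For real numbers $x_0,\dots,x_d$, the product $\prod_{i=0}^d s(x-x_i)$ lies in $V_a$ if and only if $x_0+\cdots+x_d\equiv a \pmod n$.
\end{lemma}

\begin{proof}
Let $y=x_0+\cdots+x_d$ and write each factor in terms of exponentials. Modulo $T_{d-1}$, the product is a nonzero constant times
\[
\sin\frac{\pi((d+1)x-y)}{n}\quad\text{if $d$ is even},\qquad
\cos\frac{\pi((d+1)x-y)}{n}\quad\text{if $d$ is odd}.
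\]
This is nonzero in $T_{d+1}/T_{d-1}$, and two values of $y$ give proportional elements if and only if they are congruent modulo $n$.
\end{proof}

\begin{lemma}\label{lem:simple}
The arrangement $\T_a$ is essential and its hyperplanes are distinct. If $d$ is even, it is simple.
\end{lemma}

\begin{proof}
By (T), any $d$ of the forms are already independent on $T_{d-1}$, so the hyperplanes are distinct. No nonzero element of $V_a$ has $n\ge d+2$ zeros in $\R/n\Z$, so $\T_a$ is essential. Suppose that a nonzero element of $V_a$ is annihilated by $d+1$ of the forms. By (T) and Lemma~\ref{lem:sum}, a sum of $d+1$ elements of $\frac12+\Z$ is then an integer. This is impossible when $d$ is even.
\end{proof}

\subsection{The chambers of $\T_a$}

For $\varepsilon=(\varepsilon_0,\dots,\varepsilon_{n-1})\in\{\pm1\}^n$, put $\varepsilon_{-1}:=(-1)^{d+1}\varepsilon_{n-1}$ and
\[
Z(\varepsilon):=\{z\mid 0\le z\le n-1,\ \varepsilon_{z-1}\ne\varepsilon_z\}.
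\]
Then $|Z(\varepsilon)|\equiv d+1\pmod 2$, and every subset of $\{0,\dots,n-1\}$ with this parity comes from exactly two sign vectors $\pm\varepsilon$. We write $\Sigma Z$ for the sum of the elements of $Z$. The sign $\varepsilon_k$ is obtained from $\varepsilon_{-1}$ by one change for each $z\in Z(\varepsilon)$ with $z\le k$. As $n$ is even, it follows that
\begin{equation}\label{eq:color}
\varepsilon_0\cdots\varepsilon_{n-1}=\prod_{z\in Z(\varepsilon)}(-1)^{n-z}=(-1)^{\Sigma Z(\varepsilon)}.
\end{equation}

\begin{lemma}\label{lem:chambers}
A sign vector $\varepsilon$ with $Z=Z(\varepsilon)$ defines a chamber of $\T_a$ if and only if one of the following holds:
\begin{enumerate}
\item $|Z|\le d-1$;
\item $|Z|=d+1$ and $\Sigma Z\equiv a+j\pmod n$ for an integer $j$ with $|j|\le m$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $p\in V_a$ has sign vector $\varepsilon$, then $\varepsilon_{-1}$ is the sign of $p(-\frac12)$, and $p$ has a zero in $(z-\frac12,z+\frac12)$ for every $z\in Z$. Hence $|Z|\le d+1$ by (T).

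If $|Z|\le d-1$, then $\prod_{z\in Z}s(x-z)$ lies in $T_{d-1}\subset V_a$ and has sign vector $\pm\varepsilon$.

Let $|Z|=d+1$. By (T), the elements of $T_{d+1}$ with sign vector $\pm\varepsilon$ are the nonzero multiples of the products $\prod_{z\in Z}s(x-z+u_z)$ with all $|u_z|<\frac12$. By Lemma~\ref{lem:sum}, such a product lies in $V_a$ if and only if $\Sigma Z\equiv a+\sum_z u_z\pmod n$. The sum $\sum_z u_z$ takes precisely the real values of absolute value less than $(d+1)/2$. The integers among them are $-m,\dots,m$.
\end{proof}

\begin{prop}\label{prop:lower}
There is an integer $a$ such that
\[
|\delta(\T_a)|\ \ge\ \frac2n\binom n{d+1}=\frac2{d+1}\binom{n-1}{d}.
\]
\end{prop}

\begin{proof}
For $r\in\Z$, let $\nu_r$ be the number of $(d+1)$-element subsets $Z$ of $\{0,\dots,n-1\}$ with $\Sigma Z\equiv r\pmod n$. The residues of $a-m,\dots,a+m$ are distinct, since $2m+1\le n$. By Lemma~\ref{lem:chambers} and \eqref{eq:color},
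\[
\delta(\T_a)=K+2\sum_{j=-m}^{m}(-1)^{a+j}\nu_{a+j},
\]
where $K$ is the contribution of the chambers of type (1) and does not depend on $a$. Multiply by $(-1)^{a+m}$ and sum over $a=0,\dots,n-1$. The terms with $K$ cancel because $n$ is even, and $\sum_a\nu_{a+j}=\binom n{d+1}$ for every $j$. We obtain
\[
\sum_{a=0}^{n-1}(-1)^{a+m}\delta(\T_a)=2\binom n{d+1}\sum_{j=-m}^m(-1)^{m+j}=2\binom n{d+1}.
\]
Hence one of the $n$ summands on the left is at least $\frac2n\binom n{d+1}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:max}}

We now combine the two bounds and pass to affine arrangements.

\begin{proof}[Proof of Theorem~\ref{thm:max}]
The lower bound follows from Lemma~\ref{lem:simple} and Proposition~\ref{prop:lower}. The upper bound follows from Theorem~\ref{thm:upper} and \eqref{eq:Schlafli}.

Let $n>2d$. For $1\le i\le d$ we have $\binom{n-1}{i-1}/\binom{n-1}{i}=i/(n-i)\le d/(n-d)<1$. Summing a geometric series gives
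\[
\sum_{i=0}^d\binom{n-1}{i}\le\frac{n-d}{n-2d}\binom{n-1}{d}.
\]
This proves the assertion about the factor. It also shows that the arrangement in Proposition~\ref{prop:lower} satisfies
\begin{equation}\label{eq:fraction}
\frac{|\delta(\T_a)|}{c(\T_a)}\ge\frac{n-2d}{n-d}\cdot\frac1{d+1}.
\end{equation}
By \eqref{eq:fraction} and Theorem~\ref{thm:upper}, the ratio of its larger color class to the smaller one tends to $(d+2)/d$ as $n\to\infty$.
\end{proof}

A matching or a cycle in the tope graph covers equally many chambers of each color. So Corollary~\ref{cor:graph} follows from \eqref{eq:fraction}.

\begin{example}
For $d=2$ and $n=6$, Theorem~\ref{thm:max} gives $20/3\le D_2(6)\le 8$. The invariant is even by antipodal symmetry, so $D_2(6)=8$. This is attained by the six lines which divide the projective plane into ten triangles and six pentagons.
\end{example}

Let $\B$ be an arrangement of $n$ distinct affine hyperplanes in $\R^d$. Identify $\R^d$ with the hyperplane $x_0=1$ in $\R^{d+1}$, and extend the defining functions to linear forms $\alpha_1,\dots,\alpha_n$. We associate three arrangements to $\B$:
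\[
\widehat\B:=(\alpha_1,\dots,\alpha_n),\qquad
\mathbf{c}\B:=(\alpha_1,\dots,\alpha_n,x_0),\qquad
\B_\infty:=(\alpha_1,\dots,\alpha_n)|_{x_0=0}.
\]
The first two have dimension $d$ and the third has dimension $d-1$.

\begin{lemma}\label{lem:affine}
We have $2\delta(\B)=\delta(\mathbf{c}\B)$ if $n$ is odd, and $2\delta(\B)=\delta(\widehat\B)+\delta(\B_\infty)$ if $n$ is even.
\end{lemma}

\begin{proof}
The chambers of $\B$ correspond to the antipodal pairs of chambers of $\mathbf{c}\B$. If $n$ is odd, then $\alpha_1\cdots\alpha_nx_0$ is an even function, which gives the first formula. If $n$ is even, the sum of the signs of $\alpha_1\cdots\alpha_n$ over the chambers of $\mathbf{c}\B$ is $2\delta(\B)$. In this sum a chamber of $\widehat\B$ is counted twice if it meets $x_0=0$, and once otherwise. The chambers counted twice correspond bijectively, with the same signs, to the chambers of $\B_\infty$.
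\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:affine}]
The arrangement $\B$ is in general position if and only if $\mathbf{c}\B$ is simple, and then $\widehat\B$ and $\B_\infty$ are simple as well. Conversely, every simple arrangement of the appropriate size and dimension occurs as $\mathbf{c}\B$, as $\widehat\B$, or as $\B_\infty$, with $\B$ in general position. One takes, respectively, the last form as $x_0$, a generic form as $x_0$, or generic constant terms. By Lemma~\ref{lem:affine} and Corollary~\ref{cor:odd}, the maximum of $2|\delta(\B)|$ is therefore given by the following table:
\[
\begin{array}{c|cc}
 & n\text{ even} & n\text{ odd}\\ \hline
d\text{ even} & D_d(n) & D_d(n+1)\\
d\text{ odd} & D_{d-1}(n) & 0
\end{array}
\]
The corollary now follows from Theorem~\ref{thm:max}.
\end{proof}

\section{Arbitrary arrangements of dimension three}

In this section we prove Theorem~\ref{thm:three}. In dimension three the invariant is a sum of local terms at the vertices, and we begin by bounding these.

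\begin{lemma}\label{lem:vertex}
Let $\A$ be an essential arrangement of distinct planes through the origin of $\R^3$, and let $\beta(\A)$ be the number of linearly independent triples of its forms. Then
\[
|\delta(\A)|\le\frac{c(\A)-8}{3}\le\frac{\beta(\A)}{2}.
\]
\end{lemma}

\begin{proof}
The first inequality is the classical \eqref{eq:plane}, whose proof we include. Every vertex on $S^2$ has degree at least four, so $2f_0\le f_1$, and Euler's formula gives $f_1\le 2c(\A)-4$. Every chamber has at least three sides and every edge borders one chamber of each color, so $3\max(b,w)\le f_1$. Hence $|\delta(\A)|=2\max(b,w)-c(\A)\le (c(\A)-8)/3$.

We prove the second inequality by induction on the number $k$ of planes. For $k\le4$, the pair $(c(\A),\beta(\A))$ is $(8,1)$, $(12,3)$ or $(14,4)$, and the inequality holds. For $k\ge5$, choose a plane $H$ whose removal leaves an essential arrangement. The other planes cut $H$ in $p\ge2$ distinct lines, with multiplicities $\mu_1,\dots,\mu_p$ whose sum is $k-1\ge4$. Putting $H$ back increases $c$ by $2p$ and increases $\beta$ by $e:=\sum_{i<j}\mu_i\mu_j$. We have $e\ge3$ if $p=2$, $e\ge5$ if $p=3$, and $e\ge\binom p2\ge 3p/2$ if $p\ge4$. In each case $2p/3\le e/2$, as required.
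\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Let $\A$ be an essential arrangement of $n$ distinct hyperplanes in $\R^4$. The two chambers at a two-dimensional face have different colors, and the chambers around an edge form a cycle with alternating colors. So $\delta_F=0$ for all faces $F$ of dimension one or two. Multiply Euler's relation $f_0(C)-f_1(C)+f_2(C)=2$ by $\sigma(C)$ and sum over the chambers. This gives
\[
2\delta(\A)=\sum_v\delta_v,
\]
where $v$ runs over the vertices of $\A$ on $S^3$. The forms vanishing at $v$ define an essential arrangement in $\R^4/\R v$. By Lemma~\ref{lem:vertex}, $|\delta_v|$ is at most half the number of independent triples of forms vanishing at $v$. Each independent triple vanishes at exactly two vertices. Hence $2|\delta(\A)|\le\binom n3$.

The examples are given by Lemma~\ref{lem:simple} and Proposition~\ref{prop:lower} with $d=3$.

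Let $\B$ consist of $n$ distinct affine planes in $\R^3$. The arrangement $\B_\infty$ has $O(n^2)$ chambers. So by Lemma~\ref{lem:affine} we have $2\delta(\B)=\delta(\A)+O(n^2)$, where $\A=\mathbf{c}\B$ for odd $n$ and $\A=\widehat\B$ for even $n$. If $\A$ is not essential, it has only $O(n^2)$ chambers. Thus $|\delta(\B)|\le n^3/24+O(n^2)$ in all cases. Every arrangement of $2\lceil n/2\rceil$ distinct hyperplanes in $\R^4$ occurs as $\A$ for some $\B$, so the examples above give the reverse inequality for the maximum.
\end{proof}

\section{Free arrangements}

We finally prove Theorem~\ref{thm:free} by expressing $\delta(\A)$ as the degree of a map. Let $\A$ be free, with the notation of \S\ref{subsect:LD}, and take a basis $\theta_1,\dots,\theta_\ell$ as in Theorem~\ref{thm:Saito}. Put $f=\alpha_1\cdots\alpha_n$ and $Q=x_1^2+\cdots+x_\ell^2$. For $\theta\in D(\A)$, define the polynomial
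\[
\varphi(\theta):=\theta(Q)-\sum_{i=1}^n\frac{\theta(\alpha_i)}{\alpha_i}.
\]
The map $\varphi$ is $R$-linear. It differs by terms of lower degree from the map $\theta\mapsto\theta(Q)$ of \cite{AHMMS}. We consider
\[
\Phi:=(\varphi(\theta_1),\dots,\varphi(\theta_\ell))\colon\R^\ell\to\R^\ell,
\]
and we regard the chambers as open cones in $\R^\ell$.

\begin{lemma}\label{lem:zeros}
The map $\Phi$ has exactly one zero in each chamber and no other zeros. Its Jacobian determinant at the zero in $C$ has sign $\kappa\,\sigma(C)$, where $\kappa=\pm1$ does not depend on $C$.
\end{lemma}

\begin{proof}
Suppose first that $I=\{i\mid\alpha_i(x)=0\}$ is nonempty. Choose a linear projection of $\R^\ell$ with kernel $\bigcap_{i\in I}\ker\alpha_i$, and regard it as a vector field $\xi$. Then $\xi(\alpha_i)=\alpha_i$ for $i\in I$, and $\xi$ vanishes at $x$. Put $\theta=\bigl(\prod_{i\notin I}\alpha_i\bigr)\xi$. This derivation lies in $D(\A)$, and
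\[
\varphi(\theta)(x)=-|I|\prod_{i\notin I}\alpha_i(x)\ne0 .
\]
Since $\varphi(\theta)$ is an $R$-linear combination of the components of $\Phi$, we get $\Phi(x)\ne0$.

Off the hyperplanes we have $\Phi=M\,\nabla u$, where $M=(\theta_i(x_j))$ and $u=Q-\log|f|$. By Theorem~\ref{thm:Saito}, $\det M$ is a nonzero constant multiple of $f$. So the zeros of $\Phi$ are the critical points of $u$. On each chamber, $u$ has positive definite Hessian, and it tends to $+\infty$ at the boundary and at infinity. Hence it has exactly one critical point there. At that point the Jacobian matrix of $\Phi$ is the product of $M$ and the Hessian of $u$, and its determinant has the sign of $\det M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
The first component of $\Phi$ is $\varphi(\theta_1)=2Q-n$. So all zeros of $\Phi$ lie in the interior of the ball $\{Q\le n\}$. By Lemma~\ref{lem:zeros}, the Brouwer degree of $\Phi$ on this ball with respect to $0$ is $\kappa\,\delta(\A)$. On the boundary of the ball, the first component of $\Phi$ is positive. The linear homotopy from $\Phi$ to the constant map $(1,0,\dots,0)$ therefore has no zeros on the boundary. Hence the degree is zero, and $\delta(\A)=0$.
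\end{proof}

\begin{thebibliography}{99}

\bibitem{AHMMS} T. Abe, T. Horiguchi, M. Masuda, S. Murai and T. Sato, \emph{Hessenberg varieties and hyperplane arrangements}, J. Reine Angew. Math. \textbf{764} (2020), 241--286.

\bibitem{Ad} K. Adiprasito, \emph{Combinatorial Lefschetz theorems beyond positivity}, arXiv:1812.10454.

\bibitem{Ar} V. I. Arnold, \emph{Arnold's Problems}, Springer and PHASIS, 2004.

\bibitem{BEZ} A. Bj\"orner, P. H. Edelman and G. M. Ziegler, \emph{Hyperplane arrangements with a lattice of regions}, Discrete Comput. Geom. \textbf{5} (1990), 263--288.

\bibitem{BLSWZ} A. Bj\"orner, M. Las Vergnas, B. Sturmfels, N. White and G. M. Ziegler, \emph{Oriented Matroids}, second edition, Cambridge University Press, 1999.

\bibitem{FT} L. Fejes T\'oth, \emph{A combinatorial problem concerning oriented lines in the plane}, Amer. Math. Monthly \textbf{82} (1975), 387--389.

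\bibitem{FTT} K. Fukuda, A. Tamura and T. Tokuyama, \emph{A theorem on the average number of subfaces in arrangements and oriented matroids}, Geom. Dedicata \textbf{47} (1993), 129--142.

\bibitem{FP} Z. F\"uredi and I. Pal\'asti, \emph{Arrangements of lines with a large number of triangles}, Proc. Amer. Math. Soc. \textbf{92} (1984), 561--566.

\bibitem{Gr} B. Gr\"unbaum, \emph{Two-coloring the faces of arrangements}, Period. Math. Hungar. \textbf{11} (1980), 181--185.

\bibitem{KL} Y. Kemper and J. Lawrence, \emph{The odd-even invariant and Hamiltonian circuits in tope graphs}, European J. Combin. \textbf{69} (2018), 76--90; arXiv:1610.05039.

\bibitem{LS} A. Lin and K. Swanepoel, \emph{On sets defining few ordinary hyperplanes}, Discrete Analysis 2020:4.

\bibitem{MR} T. M\"oller and G. R\"ohrle, \emph{Counting chambers in restricted Coxeter arrangements}, arXiv:1706.09649.

\bibitem{MN} S. Murai and E. Nevo, \emph{On the generalized lower bound conjecture for polytopes and spheres}, Acta Math. \textbf{210} (2013), 185--202.

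\bibitem{OT} P. Orlik and H. Terao, \emph{Arrangements of Hyperplanes}, Springer, 1992.

\bibitem{PP} S. A. Papadakis and V. Petrotou, \emph{The characteristic 2 anisotropicity of simplicial spheres}, arXiv:2012.09815.

\bibitem{PW} G. B. Purdy and J. E. Wetzel, \emph{Two-coloring inequalities for Euclidean arrangements in general position}, Discrete Math. \textbf{31} (1980), 53--58.

\bibitem{SW} G. J. Simmons and J. E. Wetzel, \emph{A two-coloring inequality for Euclidean two-arrangements}, Pacific J. Math. \textbf{83} (1979), 523--529.

\bibitem{St} R. P. Stanley, \emph{The number of faces of a simplicial convex polytope}, Adv. Math. \textbf{35} (1980), 236--238.

\bibitem{Zi} G. M. Ziegler, \emph{Lectures on Polytopes}, Springer, 1995.

\end{thebibliography}

\end{document}
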